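\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\title{Colouring perfect graphs by levelling their cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Lagoutte, Seymour and Spirkl gave a combinatorial algorithm that optimally colours an $n$-vertex perfect graph
with clique number $k$ in time $O(n^{(k+1)^2})$. Their method is to decompose the graph along balanced skew partitions.

Here we give a short proof of their theorem that uses no decomposition, and reduces the running time to $O(n^{k+4})$.
The algorithm keeps a small integer counter at each vertex, and repeatedly raises or lowers by one the counters in a clique.
Apart from the definition, the only property of perfect graphs needed is Lov\'asz's replication lemma, whose proof is included.
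\end{abstract}

\section{Introduction}

Graphs here are finite and simple. We write $\omega(G)$ for the largest size of a clique of $G$, and a {\em $k$-clique} is a clique
with $k$ vertices. A colouring of $G$ is {\em optimal} if it uses $\omega(G)$ colours, and $G$ is {\em perfect} if all its induced
subgraphs have optimal colourings. A graph is {\em Berge} if neither it nor its complement has an induced cycle of odd length
at least five. The strong perfect graph theorem~\cite{CRST} says that all Berge graphs are perfect.

Perfect graphs can be coloured optimally in polynomial time by the ellipsoid method, as Gr\"otschel, Lov\'asz and
Schrijver~\cite{GLS} proved, and there has long been interest in doing so by combinatorial means. For bounded clique number
this was achieved by Chudnovsky, Lagoutte, Seymour and Spirkl~\cite{CLSS}, who gave:

\begin{thm}\label{old}
An algorithm that optimally colours any $n$-vertex Berge graph $G$ in time $O(n^{(\omega(G)+1)^2})$.
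\end{thm}

Their proof finds balanced skew partitions, bounds the size of the resulting decomposition tree, colours the indecomposable pieces
by the algorithm of~\cite{noskew}, and merges the colourings. Recently Ahmadi, Kothari and Tang~\cite{AKT} gave an algorithm,
based on counting weighted walks, that takes polynomial time even when the clique number is unbounded. It implements a
multiplicative weights method for a semidefinite program, and its proof combines eigenvalue estimates, a convergence analysis,
and a reduction of colouring to the clique problem. We do not recover their result. Our aim is to show that \ref{old} needs much
less than either approach. We give:

\begin{thm}\label{main}
An algorithm that optimally colours any $n$-vertex perfect graph $G$ in time $O(n^{\omega(G)+4})$, where the implied constant is absolute.
\end{thm}

This implies \ref{old}, because $k+4<(k+1)^2$ for $k\ge 2$, and a graph with no edges is trivial to colour. As in~\cite{CLSS}, the
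strong perfect graph theorem is used to pass from ``Berge'' to ``perfect''; this cannot be avoided, since \ref{old} implies that
theorem. The proof of \ref{main} is self-contained.

There is no agreed definition of ``combinatorial'', so let us say what the algorithm does. It lists the cliques, and keeps an
integer between $0$ and $4n^2$ at each vertex. It sums these integers over cliques, makes comparisons, changes the integers by one,
and discards vertices. It handles no fractions or matrices, and calls no optimization routine. (An operation on integers of $O(\log n)$
bits is counted as taking constant time.)

The idea is as follows. We look for a stable set that meets every largest clique, and maintain a set $U$ of vertices known to include one.
We adjust weights on $U$ until the largest cliques all have nearly the same weight, and no clique is much heavier. At that point, for any edge
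with both ends in $U$, its lighter end can safely be discarded from $U$. When no such edge remains, $U$ is the first colour class.

The ingredients have earlier sources. Removing a stable set that meets all largest cliques, and using linear independence to reduce to
$n$ of those cliques, are ideas from~\cite{GLS}. The stable set polytope of a perfect graph is defined by nonnegativity and the clique
inequalities (see~\cite{chvatal}), so for bounded clique number it has a description of polynomial size. Our rule for adjusting weights
is an integer form of the relaxation method~\cite{agmon,MS} applied to these inequalities, and its analysis is the usual one for the
perceptron~\cite{novikoff}. The closest work in spirit is that of Eisenbrand, Funke, Garg and K\"onemann~\cite{EFGK}, who used a
combinatorial approximation algorithm for linear programs to find a maximum stable set in a $t$-perfect graph.
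What we add is the way these ideas are put together, in \ref{stops} and \ref{discard}.

Section 2 recalls the replication lemma, section 3 proves the two facts we need about weights, and section 4 deduces \ref{main}.

\section{Replication}

A {\em weighting} of $G$ is a function $x$ from $V(G)$ to the nonnegative integers. The {\em weight} of a set $X\subseteq V(G)$ is
$x(X)=\sum_{v\in X}x(v)$. The following is a form of the replication lemma of Lov\'asz~\cite{lovasz}, and the proof is the standard one.

\begin{thm}\label{replicate}
Let $x$ be a weighting of a perfect graph $G$, and let $t\ge 0$ be an integer such that every clique has weight at most $t$. Then there are
stable sets $S_1,\ldots,S_t$, possibly empty or repeated, such that each vertex $v$ lies in exactly $x(v)$ of them.
\end{thm}
\Proof
We use induction on $x(V(G))$. If all weights are $0$ or $1$, take the classes of a $t$-colouring of the subgraph induced on the vertices
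of weight $1$. So let $x(v)\ge 2$ for some $v$. Lowering the weight of $v$ by one and applying the inductive hypothesis gives stable sets
$T_1,\ldots,T_t$, and we may assume that $v\in T_1$. Let $y$ be the weighting obtained from $x$ by subtracting one at each vertex of $T_1$,
and let $K$ be a clique. If $v\in K$, then $y(K)=x(K)-1\le t-1$. If $v\notin K$, then
$y(K)=|K\cap T_2|+\cdots+|K\cap T_t|\le t-1$. Hence the inductive hypothesis gives $t-1$ stable sets for $y$, and together with $T_1$ they
are as required for $x$. This proves \ref{replicate}.~\bbox

\section{Level weightings}

Throughout this section $G$ is a perfect graph with $n\ge 1$ vertices, $k=\omega(G)$, and $m=4kn$. Let us say a set of vertices is
{\em good} if it is stable and meets every $k$-clique. A weighting is {\em level} if
\begin{itemize}
\item every $k$-clique has weight at least $m-k$; and
\item every clique has weight at most $m+k$.
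\end{itemize}

By {\em levelling} a set $U\subseteq V(G)$ we mean the following procedure. Begin with $x(v)=0$ for all $v$. As long as $x$ is not level,
at least one of the following two {\em moves} is available; make one.
\begin{itemize}
\item Take a $k$-clique $K$ with $x(K)<m-k$, and add one to $x(v)$ for each $v\in K\cap U$.
\item Take a clique $K$ with $x(K)>m+k$, and subtract one from $x(v)$ for each $v\in K$ with $x(v)>0$.
\end{itemize}
At all times the weights lie between $0$ and $m$, and are zero outside $U$.

\begin{thm}\label{stops}
If $U$ includes a good set, then levelling $U$ stops after at most $16kn^3$ moves.
\end{thm}
\Proof
Let $S\subseteq U$ be good, and define
$$\Phi=\sum_{v\in S}(x(v)-m)^2+\sum_{v\in V(G)\setminus S}x(v)^2.$$
Consider a move that uses a clique $K$, and let $C\subseteq K$ be the set of vertices whose weights it changes. With $x$ denoting the
weighting before the move, we have $x(C)=x(K)$ and $|C|\le k$.

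For a move of the first kind, $|C\cap S|=1$, because $S$ is good and $S\subseteq U$. So the change in $\Phi$ is
$$2(x(K)-m)+|C|<-2k+k.$$
For a move of the second kind, $|C\cap S|\le 1$, because $S$ is stable. So the change in $\Phi$ is
$$-2(x(K)-m|C\cap S|)+|C|\le -2(x(K)-m)+|C|<-2k+k.$$
Thus each move reduces $\Phi$ by more than $k$. Since $\Phi$ is initially $m^2|S|\le 16k^2n^3$, and is never negative, this proves \ref{stops}.~\bbox

\begin{thm}\label{discard}
Let $x$ be a level weighting that is zero outside $U\subseteq V(G)$, and let $u,v$ be adjacent vertices with $x(v)\le x(u)$.
Then $U\setminus \{v\}$ includes a good set.
\end{thm}
\Proof
Choose $k$-cliques $K_1,\ldots,K_r$, with $r\le n$, such that the incidence vector of every $k$-clique is a linear combination of their
incidence vectors.
\\
\\
(1) {\em Every stable set $S$ that meets each of $K_1,\ldots,K_r$ is good.}
\\
\\
The homogeneous linear equation $k\,z(S)=z(V(G))$ is satisfied when $z$ is the incidence vector of any of $K_1,\ldots,K_r$. It is therefore
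satisfied by the incidence vector of every $k$-clique $K$; that is, $k|K\cap S|=k$. This proves (1).

\bigskip
By \ref{replicate} there are stable sets $S_1,\ldots,S_{m+k}$ such that each vertex $w$ lies in exactly $x(w)$ of them. In particular, they are
all subsets of $U$. Each $K_j$ meets exactly $x(K_j)\ge m-k$ of these sets, and so is disjoint from at most $2k$ of them. By (1),
at most $2kr\le m/2$ of the sets fail to be good. Also, $x(u)+x(v)\le m+k$ since $\{u,v\}$ is a clique, and so at most $(m+k)/2$ of
the sets contain $v$. As $m/2+(m+k)/2<m+k$, some $S_i$ is good and does not contain $v$. This proves \ref{discard}.~\bbox

\section{The colouring algorithm}

Now we can prove \ref{main}. Let $G$ be a perfect graph with $n\ge 1$ vertices and clique number $k$. Here is the algorithm.
\begin{enumerate}
\item List the nonempty cliques of $G$, thereby finding $k$, and set $U=V(G)$.
\item While there are two adjacent vertices in $U$, do the following: level $U$, obtaining a weighting $x$; name the two vertices
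$u,v$ so that $x(v)\le x(u)$; and remove $v$ from $U$.
\item Give the vertices of $U$ a new colour. If any vertices are still uncoloured, apply the algorithm to the subgraph they induce.
\end{enumerate}

\Proof
We claim that $U$ includes a good set throughout step 2. This holds at the start, since each colour class of a $k$-colouring of $G$ is good.
Whenever it holds, levelling stops by \ref{stops}, and then \ref{discard} shows that it still holds after $v$ is removed.
So step 2 ends after at most $n$ repetitions, with a stable set $U$ that meets every $k$-clique. Deleting $U$ leaves a perfect graph with
clique number $k-1$, and by induction on $k$ the algorithm produces a $k$-colouring of $G$.

For the running time, let $q$ be the number of nonempty cliques of $G$. Since $n^i/i!$ is nondecreasing in $i$ for $1\le i\le n$, we have
$$n\le q\le \sum_{i=1}^k\binom{n}{i}\le \frac{k\,n^k}{k!}.$$
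In step 1 we order the vertices, and generate the cliques by increasing size, trying to extend each clique by each vertex later than all its members.
This takes time $O(knq)$. One pass through the list, in time $O(kq)$, either finds a move or shows that the current weighting is level. Hence, by
\ref{stops}, each levelling takes time $O(k^2n^3q)$, and step 2 takes time $O(k^2n^4q)$. The same bounds hold for every induced subgraph
of $G$, and there are $k$ colours. The total time is therefore
$$O(k^3n^4q)=O\left(\frac{k^4}{k!}\,n^{k+4}\right)=O(n^{k+4}).$$
This proves \ref{main}, and hence \ref{old}.~\bbox

We end with two remarks. First, linear algebra appears only in the proof of \ref{discard}, and serves only to improve the running time.
We could instead let $K_1,\ldots,K_r$ be all the $k$-cliques, and take $m=4kr$. Then (1) is trivial, levelling takes at most $16kr^2n$ moves,
and the total time is $O(n^{3k+2})$. This is still enough for \ref{old}, since $3k+2\le (k+1)^2$ for $k\ge 2$.

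Second, the bound on the clique number is used only to keep the list of cliques short. A weighting that is not level always admits a move using a
maximal clique, so it suffices to list the maximal cliques. This can be done in polynomial time per clique~\cite{TIAS}, and an induced subgraph
has no more maximal cliques than the whole graph. Thus the same algorithm takes polynomial time on every class of perfect graphs with
polynomially many maximal cliques. One such class is the perfect graphs with no induced cycle of length four, which were coloured by structural
methods in~\cite{squarefree}.

\end{document}
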